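\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,bbm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dzz}{\partial_{zz}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Nth}{N_{\rm th}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\title[Convergence to the Aerotactic Wave]{From a colony to a ring:
convergence to the aerotactic wave in a minimal Go-or-Grow model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of cells that divide where a diffusing nutrient is abundant and climb its gradient where it is scarce. For every bias $\chi>1$ and every nutrient diffusivity, we prove that all colonies converge to the minimal traveling wave, provided the switching threshold is low compared with the ambient nutrient level. The data need not be monotone, small, or close to a wave. The result holds on the line and for radial colonies in $\R^d$, where the front lies at $\s^*t-(d-1)\frac{\chi^2}{\s^*}\log t+x_\infty+o(1)$, with $\s^*=\chi+1/\chi$. The system has no comparison principle. The proof rests on a Liouville theorem for a new free-boundary problem, in which the nutrient equation is replaced by an eikonal equation.
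\end{abstract}

\maketitle

\section{Introduction}

This article concerns the selection of a traveling wave by a cell population that follows a gradient of its own making. For $t>0$ and $x\in\R^d$, the cell density $\rho$ and the nutrient concentration $N$ obey
\begin{subequations}\label{model}
\begin{align}
&\dt\rho-\Delta\rho+\nabla\cdot\Big(\chi\frac{\nabla N}{|\nabla N|}\one_{N\leq\Nth}\,\rho\Big)=\one_{N>\Nth}\,\rho,\label{model:a}\\
&\dt N-D\Delta N=-\rho N.\label{model:b}
\end{align}
\end{subequations}
Above the threshold $\Nth>0$ the cells divide. Below it they move up the gradient at speed $\chi$. We treat two geometries together. If $d=1$, we set $r=x\in\R$ and assume no symmetry. If $d\geq2$, all functions are radial and $r=|x|$. The initial data satisfy
\begin{equation}\label{data}
\begin{aligned}
&0\leq\rho_{\rm in}\in L^\infty,\quad\rho_{\rm in}\not\equiv0,\quad \rho_{\rm in}=0\text{ for large }r,\\
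&0\leq N_{\rm in}\leq N_\infty,\quad N_\infty-N_{\rm in}\text{ decays exponentially as }r\to+\infty,
\end{aligned}
\end{equation}
where $N_\infty>\Nth$ is the ambient level.

The model comes from \cite{cochet}. There, a spot of \textit{Dictyostelium discoideum} cells, cut off from the air, uses up its oxygen and emits a dense ring that keeps its speed and its density. This experiment corresponds to $d=2$, to $N_{\rm in}\equiv N_\infty$ and to a compactly supported $\rho_{\rm in}$. The cells react only to oxygen levels far below the ambient one, so $\Nth/N_\infty$ is small.

Demircigil \cite{demircigil} analyzed System \eqref{model} for $d=1$, assuming that $N$ is increasing in space. For $\chi>1$, the regime of \textit{aerotactic} waves, the minimal wave speed is
\[
\s^*=\chi+1/\chi .
\]
By \cite[Theorem~3.1]{demircigil}, there is exactly one bounded wave $(\rho^*,N^*)(x-\s^*t)$ such that $N^*$ increases from $0$ to $N_\infty$ and $N^*(0)=\Nth$. Its cell profile is a positive multiple of
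\[
U(z):=\min\{1,e^{-\chi z}\}.
\]
For the Cauchy problem, \cite[Section~5]{demircigil} shows that the position $\bar x(t)$ of the threshold satisfies $\liminf\dot{\bar x}\leq\s^*\leq\limsup\dot{\bar x}$. This is conditional on three hypotheses: the solution is global, $N$ stays increasing, and $\dot{\bar x}$ is bounded. The same paper notes that monotonicity can be lost in finite time, and it poses convergence to the wave as an open problem.

Much more is known for scalar relatives of \eqref{model}. Convergence and sharp front positions were obtained for the Burgers--F/KPP equation in \cite{ahr} and for a free-boundary problem with the same speed formula in \cite{bpt}. In the rank-based model of \cite{dt}, the nutrient is replaced by the mass of cells lying ahead. The fronts of the resulting equation were studied by Demircigil and Henderson; see the accounts in \cite{demircigil,dt}. Each of these equations has a comparison principle, which is not available once the nutrient diffuses. Other models of self-generated gradients are reviewed in \cite{cds}.

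Several of our tools are borrowed. The exponential moment $\int e^{x/\chi}\rho\,dx$ appears in \cite[Section~5.2]{demircigil}, and a similar moment is used in \cite{ahr}. The velocity $v$ of Section~\ref{sec:rigidity} plays the part of the shape defect function of \cite{ahr2}. The logarithmic change of unknown is that of geometric optics \cite{es}, and we use semiconcavity as in optimal control \cite{cs}. The idea of reducing long-time behavior to a classification of entire solutions is found in \cite{bh}.

\section*{Results and Strategies of Proof}

The main result is Theorem~\ref{thm:main}, stated in Section~\ref{sec:cauchy}. Let $\chi>1$ and $D>0$ be arbitrary, and let $\Nth/N_\infty$ be smaller than a constant depending only on $(\chi,D,d)$. Then every solution with data \eqref{data} converges to $(\rho^*,N^*)$ in the frame of its front. Moreover $\dot{\bar x}\to\s^*$ and
\[
\bar x(t)=\s^*t-(d-1)\frac{\chi^2}{\s^*}\log t+x_\infty+O(t^{-1/2}).
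\]
In this range of parameters the theorem answers the question of \cite{demircigil} and removes its three hypotheses. Monotonicity of $N$ near the front becomes a conclusion. For $d=2$, the theorem proves that a front of constant speed and density emerges in the geometry of the experiment. A scalar bistable front of speed $\s$ is delayed by $\frac{d-1}{\s}\log t$ \cite{uchiyama}. The aerotactic ring is thus $\chi^2$ times more sensitive to curvature.

The smallness constant comes from compactness and is not explicit. We do not treat general thresholds, the regime $\chi\leq1$, or nonradial colonies.

In Section~\ref{sec:eikonal}, we identify the limit $\Nth/N_\infty\to0$. After rescaling, the density $u$ and the logarithm $w$ of the nutrient satisfy $|\nabla w|^2=u$. The front is then located by the constraint
\[
\int_{\bar x(t)}^{\infty}\sqrt{u(t,x)}\,dx=1 .
\]
We prove a Liouville theorem for this problem by playing two estimates against each other. The cell equation bounds the slope $-\partial_xu/u$ in terms of the range of $\dot{\bar x}$. The constraint expresses $\dot{\bar x}$ as an average of functions of that slope. Together they shrink both ranges to a point.

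In Section~\ref{sec:formation}, we show that every solution eventually comes close to the wave. The obstacle is that nutrient left behind the front may draw cells backwards. We show that the cells born at the front build a layer which screens this nutrient.

In Section~\ref{sec:convergence}, we pass from closeness to convergence at a fixed threshold. At each stage of an iteration, the error in the front position shrinks by a fixed factor and the layer where $N$ increases gains a fixed length.

\section{The Cauchy Problem}\label{sec:cauchy}

\subsection{Solutions and the Main Theorem}

\begin{definition}[Solutions]
A solution of \eqref{model} is a pair $(\rho,N)$, bounded on $[0,T]\times\R^d$ for each $T$, which satisfies \eqref{model:b} and
\begin{equation}\label{linear}
\dt\rho-\Delta\rho+\nabla\cdot(b\rho\,\nabla r)=\gamma\rho
\end{equation}
in the mild sense. Here $\gamma=\one_{N>\Nth}$, $|b|\leq\chi(1-\gamma)$, and $b=\chi(1-\gamma)\operatorname{sign}(\partial_rN)$ almost everywhere on $\{\partial_rN\neq0\}$.
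\end{definition}

We do not discuss uniqueness, since the theorem applies to every solution.

\begin{thm}[Global convergence to the aerotactic wave]\label{thm:main}
Let $\chi>1$, $D>0$ and $d\geq1$. For all data \eqref{data}, System \eqref{model} has a global solution. Moreover, there is $\theta_0=\theta_0(\chi,D,d)>0$ such that, if $\Nth/N_\infty\leq\theta_0$, every solution with data \eqref{data} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For large $t$, the equation $N(t,r)=\Nth$ has exactly one root $\bar x(t)$ in $[t,+\infty)$, and $\partial_rN>0$ on $[\bar x(t)-\log t,\bar x(t)]$.
\item As $t\to+\infty$, we have $\dot{\bar x}(t)\to\s^*$ and, for some $x_\infty\in\R$,
\[
\bar x(t)=\s^*t-(d-1)\frac{\chi^2}{\s^*}\log t+x_\infty+O(t^{-1/2}).
\]
\item Uniformly for $z\geq-\log t$,
\[
|\rho(t,\bar x(t)+z)-\rho^*(z)|+|N(t,\bar x(t)+z)-N^*(z)|=O(t^{-1/2}\log t).
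\]
\end{enumerate}
\end{thm}

We use the classical theory of linear parabolic equations with bounded coefficients freely: Gaussian bounds and the Harnack inequality \cite{aronson}, maximum principles, and interior $L^p$ and Schauder estimates \cite{lieberman}. In particular $\rho>0$ and $0<N\leq N_\infty$ for $t>0$.

\begin{proof}[Proof of existence]
Mollify the data. Replace $\gamma$ by a smooth approximation $\gamma_n(N)\in[0,1]$, and $b$ by $\chi(1-\gamma_n)\partial_rN/\sqrt{|\nabla N|^2+1/n}$. These coefficients are bounded, so the solutions are global and $\rho_n\leq Ce^{Ct}$. Along a subsequence, $\rho_n$, $N_n$ and $\nabla N_n$ converge locally uniformly for $t>0$, and the coefficients converge weakly-$*$. The limit coefficients have the required form outside $\{N=\Nth\}$. On that set $\dt N-D\Delta N=0$ almost everywhere, because $N\in W^{1,2}_{p,\rm loc}$. Since $\rho N>0$ there, the set is negligible.
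\end{proof}

\subsection{Rescaling and Conventions}

We normalize $N_\infty=1$ and write
\[
k=\frac1\chi,\qquad\s=\s^*=\chi+k,\qquad\Nth=e^{-1/\e},\qquad\rho=\frac D{\e^2}\,u,\qquad N=e^{-w/\e}.
\]
Then $u$ solves \eqref{linear}, with $\gamma=\one_{w<1}$, and $w\geq0$ solves
\begin{equation}\label{hj}
\frac\e D\dt w-\e\Delta w+|\nabla w|^2=u .
\end{equation}
We fix positive numbers $c_0,\delta,\nu,\kappa$ such that
\begin{gather*}
\max\{1,2k\}<c_0<2,\qquad\delta\leq\frac k3,\qquad k+2\delta<\frac{c_0}2,\\
\max\Big\{k,\frac\chi2\Big\}<\nu<\chi,\qquad\kappa<\min\Big\{\frac k2,\frac1{2D},\nu-\frac\chi2\Big\}.
\end{gather*}

\textit{Conventions.} The parameter $\e$ is always small. Constants $C,c>0$ depend on $(\chi,D,d)$ and on the constants in the hypotheses of the statement being proved. They do not depend on $\e$ or on the initial data. Primed constants $C',c',\kappa'$ may depend on $\e$ and on the solution. A property holds \textit{eventually} if it holds after a time that may depend on $\e$ and on the solution.

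Let $H(t,x)$ be the $C^{1/4,1/2}$ norm of $u$ on $Q(t,x):=[t-1,t]\times B_1(x)$, and set
\[
\langle f\rangle_y:=\int f(r-y)\,u(t,r)\,(r/y)^{d-1}\,dr .
\]

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $u\geq0$ solve \eqref{linear} on $[t-2,t]$, with $|b|\leq\chi$, $0\leq\gamma\leq1$ and at most exponential growth. Then for every $K>0$,
\begin{equation}\label{smooth1}
H(t,x)\leq C_K\int e^{-K|x-x'|}u(t,x')\,dx'.
\end{equation}
Consequently, if $f>0$ and $|f'|\leq Kf$, then
\begin{equation}\label{smooth2}
f(r-y)H(t,r)\leq C_K\Big(\frac y{1+|r|}\Big)^{d-1}\langle f\rangle_y .
\end{equation}
\end{lemma}

\begin{proof}
The Gaussian upper bound and Duhamel's formula give \eqref{smooth1} with $u(t-2,\cdot)$ on the right. Testing \eqref{linear} against $e^{-K\sqrt{1+|x-x'|^2}}$ shows that this weighted mass changes by a bounded factor over $[t-2,t]$. For \eqref{smooth2}, apply \eqref{smooth1} with $K+2$ and integrate over spheres.
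\end{proof}

\section{The Eikonal Limit}\label{sec:eikonal}

\subsection{The Nutrient at a Low Threshold}

Denote the rescaled wave by $(RU,w^*)$, so that $w^*(0)=1$. Set $p:=-\dz w^*>0$ and $q:=p+\e\s/(2D)$.

\begin{lemma}[The wave]\label{lem:wave}
The function $p$ is constant on $\R_-$, and
\[
q\geq\sqrt{RU},\qquad|p-\sqrt{RU}|\leq C\e,\qquad p\leq Ce^{-\kappa z_+}.
\]
Moreover $R\to R_0:=\chi^2/4$ as $\e\to0$.
\end{lemma}

\begin{proof}
We have $\e p'+p^2+\frac{\e\s}Dp=RU$. On $\R_-$ the bounded function $N^*$ is an exponential, so $p$ is a constant, at most $\sqrt R$. On $\R_+$ we have $\e p''+2qp'<0$ and $p'(0)=0$. Hence $p'\leq0$ and $q^2\geq RU$. Since $\int_0^\infty p=1$, this bounds $R$. The functions $\sqrt{RU}+\e\chi$ and $Ce^{-\kappa z}$ are supersolutions of the first-order equation on $\R_+$, which gives the upper bounds on $p$. By dominated convergence, $\int_0^\infty\sqrt{RU}\to1$.
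\end{proof}

\begin{lemma}[Crowded cells do not divide]\label{lem:crowd}
If $t\geq2$ and $w(t,x)\leq1$, then $u(t,x)\leq CH(t,x)^{4/5}$.
\end{lemma}

\begin{proof}
Let $m=u(t,x)/2$. Then $u\geq m$ on the backward parabolic cylinder of radius $s=c(m/H)^2$. Rescaled to the unit cylinder, $N\leq1$ satisfies $\partial_\tau N-D\Delta N\leq-D\Lambda^2N$, with $\Lambda=s\sqrt m/\e$. Comparison with
\[
e^{-D\Lambda^2(\tau+1)}+2e^{-\Lambda/\sqrt d}\sum_i\cosh(\Lambda y_i)
\]
gives $N(t,x)\leq Ce^{-c\Lambda}$. Thus $1\geq cs\sqrt m-C\e$, that is, $m^5\leq CH^4$.
\end{proof}

The drift depends on the sign of $\partial_rw$, so we need convergence of gradients.

\begin{lemma}[Semiconcavity]\label{lem:semi}
Suppose that $H(t,x)$ and the oscillation of $w$ on $Q(t,x)$ are at most $C_0$. Then, for $|h|\leq c$,
\[
w(t,x+h)+w(t,x-h)-2w(t,x)\leq C|h|^{5/4}.
\]
\end{lemma}

\begin{proof}
Change time so that \eqref{hj} reads $\partial_sw-\e\Delta w+|\nabla w|^2=u$ and $t$ corresponds to $s_0:=|h|^{3/4}$. On $[0,s_0]\times B_{1/2}(x)$, put
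\[
w_\pm(s,y)=w(s,y\pm sh/s_0),\qquad\tilde w=\tfrac12(w_++w_-),\qquad g=\tfrac12\nabla(w_+-w_-).
\]
Then
\[
\partial_s\tilde w-\e\Delta\tilde w+|\nabla\tilde w|^2\leq u+C_0|h|^{1/2}+\frac h{s_0}\cdot g-|g|^2\leq u+C|h|^{1/2}.
\]
Hence $\tilde N=\exp(-(\tilde w-C|h|^{1/2}s)/\e)$ is a positive supersolution of the linear equation for $N$, and $\tilde N=N$ at $s=0$. At the point $(s_0,x)$, the difference $N-\tilde N$ is therefore at most $\sup_QN$ times the caloric measure of the lateral boundary:
\[
N-\tilde N\leq e^{C_0/\e}N\cdot Ce^{-c/(\e s_0)}\leq|h|^2N .
\]
Taking logarithms gives the claim.
\end{proof}

\begin{prop}[Screening]\label{prop:screen}
Consider solutions $(u_n,w_n)$ with $\e_n\to0$. Shift time, and use coordinates $z=r-r_n(t)$, where $r_n\to+\infty$ and $\dot r_n$ is bounded. Suppose that, for $t\in[-2,0]$ and after subtracting constants from $w_n$:
\begin{enumerate}[label=(\alph*)]
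\item $u_n\to u>0$ locally uniformly, with local $C^{1/4,1/2}$ bounds, and $\phi:=\sqrt{u(0,\cdot)}$ satisfies $\int_{-\infty}^0\phi=+\infty$;
\item $\liminf w_n\geq-C_0(1+z_+)$ locally uniformly;
\item some primitive $\Phi$ of $-\phi$ satisfies
\[
\lim_{z\to+\infty}\limsup_{n\to\infty}\sup_t|w_n(t,z)-\Phi(z)|=0 .
\]
\end{enumerate}
Then $w_n(0,\cdot)\to\Phi$ in $C^1_{\rm loc}(\R)$.
\end{prop}

\begin{proof}
Fix $B>0$ and smooth functions $0<\phi_-<\phi<\phi_+$ on $[-B,B]$. Consider the linear equation for $e^{-w_n/\e_n}$ on $[-\tau,0]\times[-B,B]$, with $\tau$ small and $n$ large. The function $\exp(-\e_n^{-1}\int_z^B\phi_+)$ is a subsolution. The positive constants and
\[
\exp\Big(-\frac1{\e_n}\int_z^B\phi_-\Big),\qquad\exp\Big(-\frac1{\e_n}\int_{-B}^z\phi_-\Big),\qquad e^{-c_B(t+\tau)/\e_n^2}
\]
are supersolutions. We bound $e^{-w_n/\e_n}$ from above by a combination of these three functions, one for each side of the parabolic boundary. We bound it from below by a multiple of the subsolution, from which we subtract its value at $z=-B$ and the third function. Let $n\to\infty$, and then $\phi_\pm\to\phi$. Locally uniformly in $(-B,B)$, we obtain
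\begin{align*}
\limsup w_n(0,z)&\leq\Phi(z)+o_B(1),\\
\liminf w_n(0,z)&\geq\min\Big\{\Phi(z)-o_B(1),\ \int_{-B}^z\phi-C_0\Big\}.
\end{align*}
Letting $B\to\infty$ gives locally uniform convergence.

The same subsolution, with a large constant for $\phi_+$ and $\tau=2$, bounds $w_n$ locally from above for $t\in[-1,0]$. So Lemma~\ref{lem:semi} applies. Summing it over dyadic scales gives
\[
w_n(0,z+h)\leq w_n(0,z)+h\,\dz w_n(0,z)+C|h|^{5/4}
\]
locally uniformly, for small $h$ of either sign. Let $n\to\infty$ and then $h\to0$. We get $\dz w_n(0,\cdot)\to\Phi'$.
\end{proof}

\subsection{Rigidity of the Limit Problem}\label{sec:rigidity}

Proposition~\ref{prop:screen} leads to the problem
\begin{equation}\label{limit}
\dt u-\partial_{xx}u+\partial_x(\chi\one_{x<\bar x(t)}u)=\one_{x>\bar x(t)}u,\qquad\int_{\bar x(t)}^\infty\sqrt{u(t,x)}\,dx=1 .
\end{equation}

\begin{thm}[Liouville theorem]\label{thm:liouville}
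Let $u>0$ be a continuous weak solution of \eqref{limit} on $\R\times\R$, and let $z=x-\s t$. Suppose that $\xi(t):=\bar x(t)-\s t$ is bounded and that $e^{kz}u\leq C_0e^{-\delta|z|}$. Then $\xi$ is constant and $u=R_0U(z-\xi)$.
\end{thm}

\begin{proof}
We work in the variables $(t,z)$, and constants may depend on $u$. Set $m=e^{kz}u$ and $F=\int_{-\infty}^zm$. The total mass of $m$ is conserved, and
\begin{equation}\label{eqF}
\dt F=\dzz F-\beta\,\dz F,\qquad\beta=k-\chi\one_{z>\xi(t)} .
\end{equation}
Let $v:=-\dt F/m$ be the velocity of the level sets of $F$. Put $\phi=\sqrt u$ and $\Phi=\int_z^\infty\phi$, so that $\Phi(t,\xi(t))=1$.

\step{Step 1: The interface is Lipschitz.}
By the Harnack inequality, $u$ is bounded below on compact sets of $z$, uniformly in $t$. For $z>\sup\xi$ we have $\dt u=\dzz u+\s\dz u+u$. There $e^{-\chi z}$ is a solution and $e^{-c(t-s)-(k+\delta)z}$ is a supersolution. Letting $s\to-\infty$ gives $ce^{-\chi z}\leq u\leq Ce^{-\chi z}$. By interior estimates, $v$ and $\dz\phi/\phi$ are then bounded for $z>\sup\xi+1$.

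By \eqref{eqF}, $v$ and $\dz\phi$ belong to $L^s_{\rm loc}$ for all $s<\infty$, uniformly under time shifts. Since $\dt u=-e^{-kz}\dz(mv)$, an integration by parts gives
\begin{equation}\label{dtPhi}
2\dt\Phi=\phi v-\int_z^\infty v\,(\dz\phi+k\phi).
\end{equation}
So $\Phi\in W^{1,s}_{\rm loc}(\R^2)$ for all $s<\infty$. As $\dz\Phi=-\phi\leq-c$ near the interface, $\xi$ is uniformly $C^{3/4}$.

Now write $\dzz F(t,z)$ by Duhamel's formula on $[t-1,t]$, with the heat kernel $G$ and the source $-\beta m$. Since $m$ is H\"older continuous, replacing it by the constant $m(t,z)$ causes a bounded error. What remains of the source term is a bounded multiple of $\int_0^1\dz G(\tau,z-\xi(t-\tau))\,d\tau$. Replacing $\xi(t-\tau)$ by $\xi(t)$ changes the integrand by $O(\tau^{-3/2+3/4})$, and
\begin{equation}\label{layer}
\int_0^\infty|\dz G(\tau,z)|\,d\tau\leq\frac12 .
\end{equation}
Hence $\dzz F$ is bounded, and so is $v$ on $\{z\geq\inf\xi-1\}$. By \eqref{dtPhi}, $\xi$ is Lipschitz. Let $v_-$ and $v_+$ be the essential infimum and supremum of $\dot\xi$. Since $\xi$ is bounded, $v_-\leq0\leq v_+$.

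\step{Step 2: The speed controls the slope.}
For $h>0$, the function $\tilde F(t,z)=F(t+h,z+v_+h)$ solves \eqref{eqF} with the interface $\xi(t+h)-v_+h\leq\xi(t)$. As $\dz\tilde F\geq0$, it is a supersolution of \eqref{eqF}. The subsolution $F-\tilde F$ tends to $0$ as $z\to\pm\infty$, uniformly in $t$. If its supremum were positive, a limit of time translates would attain it, against the strong maximum principle. So $\tilde F\geq F$, and $h\to0$ gives $v\leq v_+$. In the same way $v\geq v_-$.

For $z>\xi(t)$, the slope $\lambda:=-\dz u/u$ equals $\chi+v$. Therefore
\[
\lambda_-\leq\lambda\leq\lambda_+,\qquad\text{where }\lambda_\pm:=\chi+v_\pm .
\]

\step{Step 3: The slope controls the speed.}
For $z>\xi(t)$ we have $\frac12\int_z^\infty\lambda\phi=\phi(z)$, and \eqref{dtPhi} becomes
\begin{equation}\label{speedavg}
2\Big(\chi+\frac{\dt\Phi}\phi\Big)=\lambda+\frac1{2\phi}\int_z^\infty(\lambda^2-2k\lambda+2)\phi .
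\end{equation}
The ratio $\dt\Phi/\phi$ is the velocity of the curves $\{\Phi=s\}$, which tend to $\xi$ as $s\uparrow1$. Any bound on this ratio is thus a bound on $\dot\xi$.

We have $\lambda^2+2\geq2\sqrt2\lambda$ for all real $\lambda$. So \eqref{speedavg} gives $2\lambda_-\geq\lambda_-+2\sqrt2-2k$, and in particular $\lambda_->0$. The last term of \eqref{speedavg} is then an average of
\[
f(\lambda):=\lambda+\frac2\lambda-2k
\]
with respect to a probability measure. Using \eqref{speedavg} again, we find
\[
\lambda_+\leq\max_{[\lambda_-,\lambda_+]}f,\qquad\lambda_-\geq\min_{[\lambda_-,\lambda_+]}f .
\]

\step{Step 4: The interval $[\lambda_-,\lambda_+]$ is a point.}
Suppose not. Choose $\lambda_1,\lambda_2$ in it with $f(\lambda_1)\geq\lambda_+$ and $f(\lambda_2)\leq\lambda_-$. They are distinct. Since $f(\lambda)-\lambda$ has the sign of $\chi-\lambda$, we have $\lambda_1\leq\chi\leq\lambda_2$. The inequalities $f(\lambda_1)\geq\lambda_2$ and $f(\lambda_2)\leq\lambda_1$ read
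\[
\lambda_2-\lambda_1\leq\frac2{\lambda_1}-2k,\qquad\lambda_2-\lambda_1\leq2k-\frac2{\lambda_2}.
\]
Their sum gives $\lambda_1\lambda_2\leq1$. Inserting $\lambda_1\leq1/\lambda_2$ in the second one gives $\lambda_2+1/\lambda_2\leq2k<2$, which is impossible.

Hence $v_\pm=0$, so $\xi$ is constant and $v=0$. Then $\dz m=\beta m$, so $u$ is a multiple of $U(z-\xi)$. The constraint fixes the multiple.
\end{proof}

\section{Formation of the Front}\label{sec:formation}

\subsection{A Rough Position of the Front}

At this stage the set $\{N\leq\Nth\}$ may have many components. We first build a curve that stays ahead of it and advances whatever the cells behind it do.

\begin{prop}[A rough front]\label{prop:rough}
Each solution has a locally Lipschitz curve $X$ such that eventually, with $z=r-X(t)$,
\begin{align}
&c_0\leq\dot X\leq C,\qquad\dot X\geq2\s-C\int_X^\infty u\,dr,\label{Xspeed}\\
&u\leq Ce^{C|z|}\ \text{ for }z\leq0,\qquad u\leq Ce^{-(k+2\del)z}\ \text{ for }z\geq0,\label{utails}\\
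&w<1,\qquad w\leq Ce^{-\kappa z}+\e,\qquad1-N\leq C'e^{-\kappa'z}\ \text{ for }z\geq0,\label{wtails}
\end{align}
and $\langle e^{kz}\rangle_X\geq c$.
\end{prop}

\begin{proof}
\textit{Step 1: Definition of $X$.}
Fix $c_1\in(c_0,2)$. Define $\psi$ by $\psi(0)=1$ and $\psi'/\psi=g$. Here $g$ is smooth and nonincreasing, equals $\chi+6\s$ on $\R_-$, equals $k$ for large $z$, and satisfies $g'\geq-(2-c_1)k$. Then
\begin{equation}\label{psi}
\psi''+\psi\geq c_1\psi'\ \text{ on }\R_+,\qquad\psi''-\chi\psi'=6\s\psi'\ \text{ on }\R_- .
\end{equation}
The map $y\mapsto\langle\psi\rangle_y$ is decreasing. Let $y(t)$ be the point where it equals a small constant $\eta_0$, and set
\[
X(t)=\max\{x_0+c_0t,\ y(t)\}.
\]
The number $x_0$ is large and depends on $\e$ and on the solution. We have
\begin{equation}\label{small}
u\leq C\eta_0e^{-kz}\qquad\text{for }z\geq-1 .
\end{equation}
For $t\geq2$ this follows from \eqref{smooth2}. For $t\leq2$ it follows from the Gaussian bound and the choice of $x_0$.

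\step{Step 2: $X$ advances and the cells ahead of it divide.}
Consider the maximal time interval starting at $0$ on which $w<1$ for $z\geq0$. There, by \eqref{psi},
\begin{equation}\label{dtJ}
\begin{aligned}
\dt\langle\psi\rangle_y\big|_{y=X}&=\Big\langle\psi''+\Big(b+\frac{d-1}r\Big)\psi'+\gamma\psi\Big\rangle_X\\
&\geq c_1\langle\psi'\one_{z>0}\rangle_X+6\s\langle\psi'\one_{z<0}\rangle_X,
\end{aligned}
\end{equation}
whereas $-\partial_y\langle\psi\rangle_y|_{y=X}=(1+O(1/x_0))\langle\psi'\rangle_X$. So $\dot y>c_0$ whenever $X=y$, and $\dot X\geq c_0$.

On $\{z>-1\}$, consider
\[
\underline N=\exp\Big(-\frac{e^{-\kappa z}}{4\e}\Big)\big(1-e^{-\kappa(z+1)}\big).
\]
We fix $\eta_0$ so that \eqref{small} gives $u\leq\kappa^2e^{-2\kappa z}/16$. Since $\dot X\geq D\kappa$, the first factor is a subsolution of \eqref{model:b} and the second is a subsolution of $\dt-D\Delta$. Both increase with $r$, so $\underline N$ is a subsolution of \eqref{model:b}. By \eqref{data} and the maximum principle,
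\[
N\geq\underline N-C'e^{-\kappa'(r-t/2)},
\]
with $C'$ and $\kappa'\leq\kappa$ independent of $x_0$. For large $x_0$ this yields $w\leq3/4$ on $\{z\geq0\}$. The time interval is therefore $[0,\infty)$, and \eqref{wtails} follows.

As long as $X=x_0+c_0t$, \eqref{dtJ} shows that $\langle\psi\rangle_X$ grows exponentially. Hence $X=y$ eventually, and then $\langle e^{kz}\rangle_X\geq c\langle\psi\rangle_X=c\eta_0$. Inequality \eqref{smooth2} gives the first bound in \eqref{utails}. For $d\geq2$ it also gives $\langle\psi/r\rangle_X\leq C$. Thus $\dot X\leq C$.

\step{Step 3: The leading edge.}
Fix $t$. The region $\{r>X(t)-c_0(t-s),\ 0<s\leq t\}$ lies ahead of $X$. In it, $\tilde u=r^{(d-1)/2}u$ vanishes at $s=0$ and solves
\[
\partial_s\tilde u=\partial_{rr}\tilde u+\tilde u-\frac{(d-1)(d-3)}{4r^2}\tilde u .
\]
Since $r\geq1+s$, the last term changes the solution by at most a constant factor. Without that term, $e^{c_0z/2}\tilde u(t,X+z)$ is a positive superposition of the Poisson kernels $z\tau^{-3/2}e^{-z^2/(4\tau)}$. Therefore
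\[
u(t,X+z)\leq Cze^{-c_0z/2}u(t,X+1)\qquad\text{for }z\geq1,
\]
which completes \eqref{utails}.

Finally, if $\langle\psi\one_{z<0}\rangle_X\geq\eta_0/2$, then $\langle\psi'\one_{z<0}\rangle_X\geq\frac12\langle\psi'\rangle_X$, and \eqref{dtJ} gives $\dot X\geq2\s$. Otherwise \eqref{utails} forces $\int_X^\infty u\geq c$. This proves \eqref{Xspeed}.
\end{proof}

\subsection{Limit Fronts}

Take solutions with $\e_n\to0$, and times $t_n$ such that Proposition~\ref{prop:rough} applies from time $t_n-n$ on. We call \textit{limit front} any locally uniform limit $(u,X)$ of
\[
\big(u_n(t_n+t,X_n(t_n)+x),\ X_n(t_n+t)-X_n(t_n)\big).
\]
By Lemma~\ref{lem:smooth} and a diagonal argument, limit fronts form a compact family. This family is invariant under time shifts followed by recentering. Each limit front satisfies \eqref{Xspeed} and \eqref{utails}. It solves the one-dimensional equation \eqref{linear} on $\R\times\R$, with coefficients such that $0\leq\gamma\leq1$, $|b|\leq\chi(1-\gamma)$, and $\gamma=1$ for $x>X(t)$.

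\begin{lemma}[Alignment]\label{lem:align}
A limit front with $\liminf_{t\to-\infty}X(t)/t<2\s$ is a positive solution of \eqref{limit}, with $\bar x\leq X$. Moreover, $w_n$ and $\partial_xw_n$ converge locally uniformly to $\int_x^\infty\sqrt u$ and $-\sqrt u$.
\end{lemma}

\begin{proof}
By \eqref{Xspeed}, $\int_{-\infty}^t\int\gamma u=+\infty$ for every $t$. By Duhamel's formula, $u>0$ and $\int u(t,\cdot)=+\infty$.

We claim that $\int\sqrt{u(t,\cdot)}=+\infty$ too. Fix $t$ and $x$. For $K$ large, $S:=\sup_yu(y)e^{-K|y-x|}$ is finite by \eqref{utails}. By \eqref{smooth1},
\[
u(y)\leq C\sqrt S\,e^{K|y-x|/2}\int\sqrt u .
\]
Hence $\sqrt{u(x)}\leq\sqrt S\leq C\int\sqrt u$. It follows that $\int u\leq C(\int\sqrt u)^2$, which proves the claim.

We now apply Proposition~\ref{prop:screen} along any convergent sequence of times, with $r_n=X_n$ and $\Phi=\int_x^\infty\sqrt u$. Its hypotheses (b) and (c) follow from $w_n\geq0$ and \eqref{wtails}. This gives the convergence of $w_n$. As $\partial_x\Phi<0$, we get $\gamma_n\to\one_{\Phi<1}$ and $b_n\to\chi\one_{\Phi>1}$ almost everywhere.
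\end{proof}

\begin{lemma}[The front outruns the cells]\label{lem:outrun}
Let $\s_1<\s$. There is $\tau>0$ such that, for small $\e$, every solution eventually satisfies $X(t+\tau)-X(t)\geq\s_1\tau$.
\end{lemma}

\begin{proof}
It suffices to find $\tau$ with $X(\tau)>\s_1\tau$ for all limit fronts. Suppose there is none. Averaging over longer and longer slow pieces of trajectory yields a shift-invariant probability measure on limit fronts under which $X(1)$ has mean at most $\s_1$. By Birkhoff's theorem, some limit front satisfies $X(t)/t\to\bar\s\leq\s_1$ as $t\to\pm\infty$. By Lemma~\ref{lem:align}, it solves \eqref{limit}.

Let $\tilde u\leq u$ solve the same linear equation for $t>0$, starting from $u(0,\cdot)\one_{[0,1]}$. Let $n(t)=\int\tilde u$. For $t\geq2$, \eqref{smooth1} and the constraint in \eqref{limit} give
\[
\dot n=\int_{\bar x}^\infty\tilde u\leq\|\tilde u\|_\infty^{1/2}\int_{\bar x}^\infty\sqrt u\leq C\sqrt n .
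\]
So $n=O(t^2)$, and by \eqref{utails},
\[
\int e^{k(x-\s t)}\tilde u\leq e^{k(X-\s t)}(n+C)\longrightarrow0 .
\]
But the left-hand side is positive and conserved, a contradiction.
\end{proof}

\begin{lemma}[No accumulation behind the front]\label{lem:back}
For small $\e$, every solution eventually satisfies $u(t,X+z)\leq Ce^{2k|z|/3}$ for $z\leq0$.
\end{lemma}

\begin{proof}
Let $I=\langle e^{kz/2}\rangle_X$. If $d\geq2$, we replace $r$ by $(r^2+r_0^2)^{1/2}$ in the exponent, with $r_0$ a large constant. This changes $I$ by a bounded factor and makes the curvature term small. Then
\[
\dot I\leq\frac k2\Big(\chi+\frac{2k}3-\dot X\Big)I+C\langle\gamma e^{kz/2}\rangle_X .
\]
By \eqref{smooth2}, $H\leq C(1+|z|)^{d-1}e^{-kz/2}I$. Lemma~\ref{lem:crowd} thus gives
\[
\gamma e^{kz/2}u\leq C(1+|z|)^{d-1}e^{kz/10}I^{4/5}.
\]
Using this for $z<0$ and \eqref{utails} for $z>0$, we get $\langle\gamma e^{kz/2}\rangle_X\leq CI^{4/5}+C$. Apply Lemma~\ref{lem:outrun} with $\s_1=\chi+5k/6$. Young's and Gr\"onwall's inequalities show that $I\leq C$ eventually. The bound on $H$ concludes the proof.
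\end{proof}

We can now define a sharp position $\Xi(t)$ by
\[
\langle e^{kz}\rangle_{\Xi(t)}=M:=R\int_\R e^{kz}U(z)\,dz .
\]
Eventually $c\leq\langle e^{kz}\rangle_X\leq C$, and hence $|\Xi-X|\leq C$. From here on, $z=r-\Xi(t)$.

\begin{prop}[Every solution approaches the wave]\label{prop:close}
Let $a>0$ and $A>0$. If $\e$ is small enough, depending only on $(a,A,\chi,D,d)$, then every solution eventually satisfies
\[
w>1\ \text{ for }t\leq r\leq\Xi-a,\qquad w<1\ \text{ for }z\geq a,\qquad\dz w<0\ \text{ for }-A\leq z\leq1 .
\]
\end{prop}

\begin{proof}
Consider the limit fronts for which Lemma~\ref{lem:back} also applies from time $t_n-n$ on. They satisfy $c\leq\int e^{k(x-X)}u\leq C$. The integral $\int e^{k(x-\s t)}u$ is nonincreasing, because $\gamma+kb\leq1$. Hence $\limsup_{t\to-\infty}X(t)/t\leq\s$, and Lemma~\ref{lem:align} applies to each of these fronts. The integral is then constant, so $X-\s t$ is bounded. Also $X-\bar x$ is bounded, since otherwise a limit of shifts would satisfy $\int_\R\sqrt{u(0,\cdot)}\leq1$.

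By Theorem~\ref{thm:liouville}, each such front is a translate of the wave $R_0U$. The definition of $\Xi$ and Lemma~\ref{lem:wave} fix the translation. So, on any given compact set of $z$, the function $w(t,\cdot)$ is eventually as close as we wish in $C^1$ to $\int_z^\infty\sqrt{R_0U}$, provided $\e$ is small. Together with \eqref{wtails}, this proves everything except that $w>1$ for $t\leq r\leq\Xi-1$.

Eventually $w(t,\Xi-1)\geq1+c$. The maximum principle in $\{t/2<r<\Xi-1\}$ then gives $N\leq e^{-(1+c)/\e}+C'e^{-\kappa(r-t/2)}$, which proves the remaining claim.
\end{proof}

\section{Convergence to the Wave}\label{sec:convergence}

We describe the cells by the probability densities
\[
\mu(t,z)=\frac{e^{kz}}M\Big(\frac r\Xi\Big)^{d-1}u,\qquad\mu^*(z)=\frac{e^{kz}}MRU(z).
\]
By \eqref{utails} and Lemma~\ref{lem:back}, eventually
\begin{equation}\label{mutails}
\Big(1+\frac{d-1}r\Big)\mu\leq Ce^{-\delta|z|}.
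\end{equation}
Set
\[
\beta=b+2k+\frac{d-1}r-\dot\Xi,\qquad V=k\frac{d-1}r-(1-\gamma-kb),\qquad\bar V=\int V\mu .
\]
A direct computation from \eqref{linear} gives
\begin{equation}\label{eqmu}
\dt\mu=\dzz\mu-\dz(\beta\mu)+(V-\bar V)\mu,\qquad\Big(k+\frac{d-1}\Xi\Big)\dot\Xi=k\s+\bar V .
\end{equation}
The loss term $1-\gamma-kb$ lies in $[0,2]$ and vanishes wherever $\dz w<0$.

\subsection{The Iteration}

For $T_0\geq1$ and $a\in(0,1)$, put $T=T_0/a^2$ and $A=\frac3\delta\log\frac1a$. We consider the following property.
\begin{itemize}[leftmargin=3.5em]
\item[$\mathbf{(P_a)}$:] For all $t\geq T$, we have $w>1$ for $t\leq r\leq\Xi-a$, $w<1$ for $z\geq a$, and $\dz w<0$ for $-A\leq z\leq1$.
\end{itemize}
Fix $\vartheta$ such that $\max\{k^2,1-k^2\}<\vartheta<1$.

\begin{prop}[Improvement]\label{prop:improve}
There are $a_0,\e_0>0$, depending only on $(\chi,D,d)$, with the following property. For each solution with $\e\leq\e_0$ and each sufficiently large $T_0$, $\mathbf{(P_a)}$ implies $\mathbf{(P_{\vartheta a})}$ for all $a\leq a_0$.
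\end{prop}

\begin{proof}
Otherwise there are counterexamples with $a\to0$ and $\e\to0$. In them, $T_0$ may be taken as large as we wish in terms of $\e$ and of the solution. We write $o(1)$ along this sequence.

Each comparison below starts at some time $T_1\geq T$. It contains a term that handles the initial values and decays exponentially in $t-T_1$. After a small fixed fraction of $T$, this term is $O(e^{-c'T})$ and is absorbed by the other terms. We then say that the estimate holds \textit{after a transient}. There are finitely many transients, and we arrange that they all end before $T/\vartheta$.

\step{Step 1: The response of the cells.}
By $\mathbf{(P_a)}$ and \eqref{mutails}, $\int(1-\gamma-kb)\mu\leq Ce^{-\delta A}=Ca^3$. Since $1/\Xi\leq a^2$, we get $\int|V|\mu\leq Ca^2$ and $\dot\Xi=\s+O(a^2)$. Let $F$ and $F^*$ be the distribution functions of $\mu$ and $\mu^*$. Integrating \eqref{eqmu} gives
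\[
\dt F=\dzz F-\beta_0\,\dz F+E_0,\qquad\beta_0=k-\chi\gamma\one_{z>-a},
\]
where
\[
|E_0|\leq C\min\{a^2,e^{-\delta|z|}\}\leq Ca^{3/2}e^{-\delta|z|/4}.
\]
We have $k-\chi\one_{z>-a}\leq\beta_0\leq k-\chi\one_{z>a}$. So $F^*(z+a)$ is a supersolution and $F^*(z-a)$ is a subsolution of the equation without $E_0$. For a small fixed $\delta_1$, the function $\omega=1/\cosh(\delta_1z)$ satisfies $-\omega''+\beta_0\omega'\geq\frac12\delta_1^2\omega$. We correct the two barriers by $\pm C(a^{3/2}+e^{-c(t-T)})\omega$. This also covers the boundary $r=0$ when $d\geq2$. After a transient,
\begin{equation}\label{Fbound}
|F-F^*|\leq(1+o(1))\,a\,\mu^*\qquad\text{locally uniformly in }z .
\end{equation}

The difference $F-F^*$ solves an equation with bounded drift and with source $O(\one_{|z|\leq a})+O(a^{3/2})$. By \eqref{layer}, the heat potential of the first term over a bounded time is $O(a)$, and so is its $z$-derivative. Interior estimates for the remainder give $|u-RU|\leq Ca$ for $|z|\leq3$.

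For $z>1$ we have $\dt u=\dzz u+(\s+O(a^2))\dz u+u$. Since $k<\nu<\chi$, we can compare $u-RU$ with $\pm C(ae^{-\nu z}+e^{-c(t-T_1)-(k+\delta)z})$. After a transient,
\begin{equation}\label{uright}
|u-RU|\leq Cae^{-\nu z}+\e a^2e^{-kz}\qquad\text{for }z\geq0 .
\end{equation}

\step{Step 2: The wake.}
Let $P(t,z)=\int_z^\infty(r/\Xi)^{d-1}u$ and $P^*(z)=R(k-z)$. No cell divides in $[-A^2,-a]$. So, by \eqref{uright}, for $-A^2<z<-1$,
\[
\dt P=\dzz P+\beta_1\,\dz P-\frac{(d-1)\dot\Xi}\Xi P+kR+O(a).
\]
Here $k-Ca^2\leq\beta_1\leq\s+\chi+Ca^2$, and $\beta_1=k+O(a^2)$ for $z\geq-A$. In words, the cells fall behind the front whichever way they drift. We also have $P=P^*+O(a)$ at $z=-1$, and $0\leq P\leq Ce^{2k|z|/3}$.

The function $P^*+Ca|z|$ is a supersolution. To obtain a subsolution, let $R_1=R-Ca$ and $s_0=\frac{kR}{2(\s+\chi)}$. Define $\underline P$ by $\underline P(-1)=P^*(-1)-Ca$ and
\[
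-\underline P'(z)=R_1-(R_1-s_0)e^{-k(z+A)_+}.
\]
The left boundary and the initial values are handled by the supersolution $C(e^{-kA^2/12}+e^{-c(t-T_1)})e^{3k|z|/4}$ of the homogeneous equation. After a transient, it is at most $a^2$ for $z\geq-2A$. We deduce that
\[
|P-P^*|\leq Ca|z|+Ce^{-k(z+A)}\qquad\text{on }[-A,-1].
\]
Interior estimates and Step 1 then give
\begin{equation}\label{uleft}
|u-R|\leq Ca(1+|z|)+Ce^{-k(z+A)}\qquad\text{for }-A+1\leq z\leq0 .
\end{equation}
The two barriers also give
\begin{equation}\label{wake}
cB-C\leq\int_{-A-B}^{-A}u\,dz\leq CB+C\qquad\text{for }0\leq B\leq A .
\end{equation}

\step{Step 3: The response of the nutrient.}
Fix a small $\eta>0$, and then a large $Z\geq1/\eta$. Let $\zeta$ be a smooth function, supported in $[\eta/2,Z+1]$, which increases to $1$, equals $1$ on $[\eta,Z]$, and then decreases. Let $\zeta_0$ be a smooth cutoff equal to $0$ for $z\leq-2$ and to $1$ for $z\geq-1$. The linearized eikonal equation suggests the corrector
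\[
Y_0(t,z)=\zeta_0(z)\int_z^\infty\zeta\,\frac{u-RU}{2\sqrt{RU}} .
\]
By \eqref{uright} and $\nu>\chi/2$, we have $|Y_0|\leq Ca$ with $C$ independent of $\eta$. Interior estimates near the support of $\zeta$ bound $\dt Y_0$, $\dz Y_0$ and $\dzz Y_0$ by $C_\eta a$.

Let $\mathcal H[w]$ be the left-hand side of \eqref{hj}. For $r\geq cT$ and any function $Y$,
\[
\mathcal H[w^*+Y]=RU+\mathcal LY+(\dz Y)^2+O(\e a^2)\,|p-\dz Y|,
\]
where $\mathcal L=\frac\e D\dt-\e\dzz-2q\dz$. Consider the residual $\mathcal R=u-RU-\mathcal LY_0$. By Lemma~\ref{lem:wave}, \eqref{uright} and \eqref{uleft},
\[
|\mathcal R|\leq\begin{cases}
Ca(1+|z|)+Ce^{-k(z+A)}&\text{on }[-A+1,\eta],\\
o(a)&\text{on }[\eta,Z],\\
Cae^{-\nu z}+\e a^2e^{-kz}+o(a)\one_{z\leq Z+1}&\text{on }[Z,\infty).
\end{cases}
\]
Let $\zeta_1$ be a smooth cutoff equal to $1$ for $z\leq\eta$ and to $0$ for $z\geq2\eta$. Put
\[
h(z)=C_1\big[a(1+|z|)+e^{-k(z+A)}\big]\zeta_1(z)+\eta\,a\,e^{-\kappa z_+}.
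\]
Recall that $q\geq\max\{\sqrt{RU},\e\s/(2D)\}$ and that $\kappa<\nu-\chi/2$. We choose $C_1$ large, independently of $\eta$, and $Z$ large. Then $|\mathcal R|\leq\frac12qh$ for $z\geq-A+1$, and $h\geq p$ for $z\leq-A+1$. Moreover,
\[
\e h'+\frac{\e\s}{2D}h\geq-o(1)\,qh .
\]
Indeed $h'=-\kappa h$ for $z\geq2\eta$, while $|h'|\leq C_\eta h$ and $q\geq c$ for $z\leq2\eta$. Finally, $\e a^2(p+h+|\dz Y_0|)$ and $|\dz Y_0|(|\dz Y_0|+h)$ are both $o(qh)$.

We now define
\[
w_+=w^*+Y_0+\int_z^\infty h,\qquad w_-=w^*+Y_0-\int_z^\infty\min\{h,p\}.
\]
For $z>-A+1$,
\[
\mathcal H[w_+]-u\geq2qh+\e h'-|\mathcal R|-o(qh)\geq0 .
\]
Where $h<p$, we have $h^2\leq ph$, and thus
\[
\mathcal H[w_-]-u\leq-\Big(q+\frac{\e\s}{2D}\Big)h-\e h'+|\mathcal R|+o(qh)\leq0 .
\]
The set $\{h\geq p\}$ does not meet the support of $Y_0$. Almost everywhere on it, $\mathcal H[w_-]=0\leq u$.

We apply the maximum principle to the linear equation \eqref{model:b} in the domain $\{t>T_1,\ r>\Xi(T_1)-A+(t-T_1)/2\}$. By \eqref{wtails}, the values on its parabolic boundary are handled by the supersolution
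\[
E=C'\exp\big(-\kappa'(r-\Xi(T_1)-(t-T_1)/2)\big).
\]
We obtain $N\leq e^{-w_-/\e}+E$ in this domain. In the subdomain $\{z>-A+1\}$, we obtain
\[
N\geq e^{-w_+/\e}-e^{-w_+(-A+1)/\e}-E .
\]
After a transient, $E\leq e^{-c'T}\leq a^2e^{-CA/\e}$ for $z\geq-2A$. Also $e^{-kA}\leq a^3$ and $e^{-cA/\e}\leq a^2$. Taking logarithms, we find
\begin{align}
|w-w^*-Y_0(t,0)|&\leq C\eta a&&\text{for }|z|\leq a,\label{wnear}\\
|w-w^*|&\leq CaA^2+Ce^{-k(z+A)}&&\text{for }-A+2\leq z\leq0,\label{wlayer}\\
w&\geq w^*(-A)-C&&\text{for }-2A\leq z\leq-A+2 .\label{wback}
\end{align}
The same two inequalities for $N$ give
\begin{equation}\label{Nclose}
|N-N^*|\leq C'aA\qquad\text{for }z\geq-A/2 .
\end{equation}

\step{Step 4: The interface contracts.}
On the support of $\zeta$, we have $u-RU=Me^{-kz}\dz(F-F^*)+O(a^2)$ and $M\mu^*=Re^{(k-\chi)z}$. Integrating by parts and using \eqref{Fbound}, we get
\begin{align*}
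|Y_0(t,0)|&\leq(1+o(1))\frac{a\sqrt R}2\int\Big|\zeta'+\Big(\frac\chi2-k\Big)\zeta\Big|e^{-\chi z/2}\,dz\\
&\leq\frac{a\sqrt R}2\big(1+|1-2k^2|+C\eta\big).
\end{align*}
Now $\frac12(1+|1-2k^2|)=\max\{k^2,1-k^2\}<\vartheta$. On the other hand, $w^*(z)=1-(\sqrt R+o(1))z$ for $|z|\leq a$. If $\eta$ is small, \eqref{wnear} shows that $w>1$ on $[-a,-\vartheta a]$ and $w<1$ on $[\vartheta a,a]$.

\step{Step 5: The monotone layer grows.}
Take any sequence of times $t\geq T/\vartheta^2$. We apply Proposition~\ref{prop:screen} in the coordinate $y=z+A$, to $w-w^*(-A)$.

By \eqref{uleft}, \eqref{wake}, Lemma~\ref{lem:back} and \eqref{smooth1}, $u$ has local H\"older bounds. Along a subsequence it converges to some $u_\infty\leq C(1+|y|)$, with $\int_{-B}^0u_\infty\geq cB-C$. By the Harnack inequality, $u_\infty>0$. For large $B$ we have $\int_{-B}^0\sqrt{u_\infty}\geq c\sqrt B$, so (a) holds.

Next, $w^*(-A+y)-w^*(-A)\to-\sqrt{R_0}\,y$, and $|u_\infty-R_0|\leq Ce^{-ky}$ for $y\geq1$. Since $aA^2\to0$, \eqref{wlayer} and \eqref{wback} give (b) and (c), with
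\[
\Phi(y)=-\sqrt{R_0}\,y+\int_y^\infty\big(\sqrt{u_\infty(0,\cdot)}-\sqrt{R_0}\big).
\]
Hence $\dz w\to-\sqrt{u_\infty}<0$ locally uniformly in $y$. In particular, far enough along the sequence, $\dz w<0$ on $[-A-\frac3\delta\log\frac1\vartheta,-A]$ for all $t\geq T/\vartheta^2$. With Step 4 this gives $\mathbf{(P_{\vartheta a})}$, a contradiction.
\end{proof}

\subsection{The Shape and the Position of the Front}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_0$ and $\e_0$ from Proposition~\ref{prop:improve}, small enough for the estimates in its proof to hold. Reduce $\e_0$ so that Proposition~\ref{prop:close} applies with $a=a_0$ and $A=\frac3\delta\log\frac1{a_0}$. Set $\theta_0=e^{-1/\e_0}$.

Given a solution, $\mathbf{(P_{a_0})}$ holds for large $T_0$. By induction, $\mathbf{(P_a)}$ holds for $a=\vartheta^ja_0$ and all $j\geq0$. At a large time $t$, we may therefore use the estimates above with $a$ comparable to $t^{-1/2}$. Then $A\geq4\log t$, because $\delta\leq1/3$.

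Property $\mathbf{(P_a)}$ gives (i), together with $\bar x-\Xi=O(t^{-1/2})$. Estimates \eqref{uright}, \eqref{uleft} and \eqref{Nclose} give (iii).

The loss term contributes $O(a^3)=O(t^{-3/2})$ to $\bar V$. By \eqref{mutails} and \eqref{eqmu},
\[
\frac d{dt}\big(k\Xi+(d-1)\log\Xi\big)=k\s+\frac{k(d-1)}\Xi+O(t^{-3/2}).
\]
So $\Xi=\s t+O(\log t)$, and $1/\Xi=1/(\s t)+O(t^{-3/2})$. Integrating once more,
\[
\Xi(t)=\s t-(d-1)\Big(\chi-\frac1\s\Big)\log t+x_\infty+O(t^{-1/2}).
\]
Since $\chi-1/\s=\chi^2/\s$, this is the expansion in (ii).

Finally, $N(t+s,\bar x(t)+y)\to N^*(y-\s s)$ locally uniformly as $t\to\infty$. The density $\rho$ is uniformly H\"older continuous near the front. By Schauder estimates, the first derivatives in $s$ and $y$ converge as well. Therefore $\dot{\bar x}=-\dt N/\partial_rN\to\s^*$.
\end{proof}

\end{document}
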